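\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\oPi}{\overline{\Pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The strong renewal theorem and first passage\\ for arbitrary subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that a subordinator passes a high level by creeping, or from a bounded distance below it, is governed by the local behaviour of its renewal measure $U$. We give a necessary and sufficient condition for the strong renewal theorem $U(x,x+h]\sim hg(x)$, where the subordinator is arbitrary and $g$ is any function that varies consistently at infinity. No regular variation, stochastic compactness or moment is assumed, and the condition is linear in the L\'evy measure. The result contains the theorems for renewal processes of Erd\H{o}s--Feller--Pollard, Blackwell, Garsia--Lamperti, Erickson and Caravenna--Doney. It also gives explicit criteria for index zero and for the whole Feller class. The proof rests on a self-improving convolution inequality rather than on local large deviations.
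\end{abstract}

\section{Introduction and main results}

Consider a subordinator $X$, not identically zero, with drift $b$, L\'evy measure $\Pi$ and Laplace exponent
\[
\psi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})\Pi(dy).
\]
Put $\oPi(x)=\Pi(x,\infty)$, $T_x=\inf\{t>0:X_t>x\}$ and $U(dy)=\int_0^\infty\PP(X_t\in dy)\,dt$. The renewal measure $U$ determines how $X$ passes the level $x$. For $0<y\le x$ and $z\ge0$,
\[
\PP(x-X_{T_x-}\in dy,\ X_{T_x}-x>z)=\oPi(y+z)\,U(x-dy).
\]
If $b>0$, then $U$ has a continuous, strictly positive density $u$ on $[0,\infty)$, and the probability of creeping is
\begin{equation}\label{creep}
\PP(X_{T_x}=x)=bu(x);
\end{equation}
see \cite[Chapter III]{B}. Ordinary renewal processes are included: if $b=0$ and $\Pi$ is a probability measure, then $U=\sum_{n\ge0}\Pi^{*n}$.

Doney and Rivero \cite{DR} obtained local estimates for passage at a given time $t$, by creeping and by a jump. They showed that for this purpose regular variation can be weakened to membership of the Feller class. We study the local problem that arises when all passage times are taken together, which is to find the asymptotic behaviour of $U(x,x+h]$ and of $u(x)$ as $x\to\infty$. A statement of this kind is called a \emph{strong renewal theorem}. It cannot be obtained by integrating the estimates of \cite{DR}, because early passages, due to a few large jumps, may dominate.

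When $\EE X_1<\infty$ the strong renewal theorem is due to Erd\H{o}s, Feller and Pollard \cite{EFP} and to Blackwell \cite{Bl}. When $\oPi$ is regularly varying with index $-\alpha$, Garsia and Lamperti \cite{GL} and Erickson \cite{E} proved it for $1/2<\alpha\le1$. For $0<\alpha\le1/2$ it can fail. Sufficient conditions were given in \cite{W,D,Chi}, and a necessary and sufficient one was found by Caravenna and Doney \cite{CD}. Outside this framework only particular cases seem to be known. Uchiyama \cite{U} treated slowly varying truncated means, and Kevei and Terhesiu \cite{KT} treated attraction to semistable laws of index above $1/2$. For $\alpha=0$, Nagaev \cite{N} and Alexander and Berger \cite{AB} assumed that the point masses $\Pi\{n\}$ are themselves regularly varying. We give one criterion that is valid for every subordinator.

The form of the criterion is best seen on examples. Let
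\[
M(dy)=b\,\delta_0(dy)+y\,\Pi(dy),
\]
which has Laplace transform $\psi'$. The transform of $U$ is $1/\psi$, and differentiating it gives the classical identity
\begin{equation}\label{ric}
x\,U(dx)=(M*U*U)(dx).
\end{equation}
So if $U$ has approximate density $g$, one expects that $M*g*g(x)\sim xg(x)$. If $\mu=\EE X_1<\infty$ and $g\equiv1/\mu$, this relation holds by dominated convergence. If $g(x)\sim(\pi x)^{-1/2}$, then $g*g\to1$ and the relation says only that $M[0,x]\sim\sqrt{x/\pi}$. If $g(x)\sim x^{\alpha-1}$ with $\alpha<1/2$, then $g*g$ decays, and the relation limits the mass that $\Pi$ can put just below $x$. Our main result is a converse: a regular function which solves (\ref{ric}) asymptotically is asymptotic to the true solution.

To state it we need some terminology. We call $X$ \emph{lattice} if $b=0$ and $\Pi$ is carried by $d\mathbb Z$ for some $d>0$, and we then take the largest such $d$ to be $1$. In the lattice case functions are defined on $\{0,1,2,\dots\}$, integrals with respect to $dx$ are sums, and we omit integer parts. A function $g$ \emph{varies consistently} if
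\[
\lim_{\eps\downarrow0}\ \limsup_{x\to\infty}\ \sup_{|y-x|\le\eps x}\left|\frac{g(y)}{g(x)}-1\right|=0 .
\]
This covers all regularly varying functions, and all positive differentiable functions with $xg'(x)/g(x)$ bounded, however their index oscillates. A \emph{profile} is a measurable, consistently varying function $g>0$ on $[0,\infty)$ such that $g$ and $1/g$ are locally bounded and
\[
G(x):=\int_0^xg(y)\,dy\to\infty .
\]
The last requirement only reflects the fact that $U$ has infinite mass. We say that $\mathrm{SRT}(g)$ holds if, as $x\to\infty$,
\[
\begin{cases}
U\{x\}\sim g(x)&\text{in the lattice case},\\
U(x,x+h]\sim hg(x)\ \text{ for every }h>0&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{main}
Let $X$ be any subordinator and $g$ any profile. Then $\mathrm{SRT}(g)$ holds if and only if, as $x\to\infty$,
\begin{align}
\Pi(x,x+1]&=o(g(x)),\tag{L}\\
\int_{[0,x]}(g*g)(x-y)\,M(dy)&\sim xg(x).\tag{R}
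\end{align}
\end{theorem}

In the next result the profile is not given in advance. Let
\[
m(x)=b+\int_0^x\oPi(y)\,dy=M[0,x]+x\oPi(x).
\]
For every subordinator we have \cite[Proposition III.1]{B}
\begin{equation}\label{eri}
U[0,x]\asymp\frac1{\psi(1/x)}\asymp V(x):=\frac{x}{m(x)},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. In the theorems quoted above, except those with $\alpha=0$, the profile is of order $1/m$. We can say exactly which subordinators obey such a theorem.

\begin{theorem}\label{explicit}
$\mathrm{SRT}(g)$ holds for some profile $g\asymp1/m$ if and only if
\begin{gather}
\limsup_{x\to\infty}\frac{x\oPi(x)}{M[0,x]}<\infty,\tag{P}\\
\lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ m(x)\int_{[0,\delta x]}\frac{1+z}{m(1+z)^2}\,\Pi(x-dz)=0.\tag{J}
\end{gather}
Moreover, under {\rm(P)} any profile for which $\mathrm{SRT}(g)$ holds satisfies $g\asymp1/m$.
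\end{theorem}

\begin{remark}
The Feller class at infinity is defined by the requirement that $x^2\oPi(x)/\int_0^xy^2\Pi(dy)$ be bounded for large $x$, and this implies (P). So throughout that class (J) is necessary and sufficient for a strong renewal theorem. If $\oPi$ is regularly varying with index in $(-1,0)$, then $m(x)\asymp x\oPi(x)$, and (J) is the condition of Caravenna and Doney.
\end{remark}

The threshold $1/2$ of Garsia and Lamperti does not depend on regular variation.

\begin{corollary}\label{half}
Suppose that $m(x)\le C(x/z)^\beta m(z)$ for $1\le z\le x$, where $\beta<1/2$. Then $\mathrm{SRT}(g)$ holds for some profile $g\asymp1/m$.
\end{corollary}

For $\alpha=0$ condition (P) fails, and $X_t$ has no non-degenerate limit under linear norming. Theorem~\ref{main} still applies.

\begin{corollary}\label{zero}
Let the profile $g$ be regularly varying with index $-1$. Then $\mathrm{SRT}(g)$ holds if and only if {\rm(L)} holds and
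\begin{equation}\label{Z}
2\int_{[0,x/2]}g(z)G(z)\,\Pi(x-dz)\sim g(x).
\end{equation}
\end{corollary}

These conditions are satisfied if $\Pi(x,x+1]\sim g(x)/G(x)^2$, which is the situation of \cite{N,AB}. Finally we return to the passage time.

\begin{proposition}\label{prop}
Let $b>0$ and let $g$ be a profile. Then $\PP(X_{T_x}=x)\sim bg(x)$ if and only if {\rm(L)} and {\rm(R)} hold. In that case, for every integer $k\ge1$,
\[
\EE\left(T_x^k\mid X_{T_x}=x\right)\sim k!\,\frac{g^{*(k+1)}(x)}{g(x)} .
\]
If in addition $g$ is regularly varying with index $-1$, the law of $T_x/G(x)$ given $X_{T_x}=x$ converges weakly to $te^{-t}dt$.
\end{proposition}

\begin{remark}
The proofs descend from higher convolution powers of $U$ to $U$ itself. A backward induction of this kind, on time-weighted Green functions, is used in \cite{CD}. There it can be started because the index is positive, and our proof of Theorem~\ref{explicit} exploits the same feature. In the generality of Theorem~\ref{main} there is no such starting point. The new ingredient is Step 1 of Section~\ref{lower}, which turns any bound $U\gtrsim kg$ with $0<k<1$ into $U\gtrsim k(2-k)g$. We do not treat two-sided random walks, which are also studied in \cite{CD}, and we do not refine the fixed-time estimates of \cite{DR}.
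\end{remark}

\section{Preliminaries}

All functions and measures live on $[0,\infty)$, and a function $w$ is identified with the measure $w(x)dx$. Laplace transforms are marked by a hat. Asymptotic relations refer to $x\to\infty$, or to $\lambda\downarrow0$ for transforms. The constants $c,C$ may change from line to line, and depend on a parameter $\delta$ only when written $C_\delta$.

We write $D$ for multiplication by $x$, and put $U_j=U^{*j}$ and $g_j=g^{*j}$. Since $D$ is a derivation for convolution, (\ref{ric}) gives
\begin{equation}\label{der}
DU_j=jM*U_{j+1},\quad DU_{j+1}=(j+1)U_j*DU,\quad Dg_{j+1}=(j+1)g_j*Dg .
\end{equation}

We treat three settings at once, by means of a kernel $\phi$ of width $h$.
\begin{itemize}
\item[(I)] $X$ is lattice, $\phi=\delta_0$ and $h=0$.
\item[(II)] $X$ is not lattice, $h>0$ and $\phi=h^{-1}\mathbf 1_{[0,h)}$.
\item[(III)] $b>0$, $\phi=\delta_0$, $h=0$, and $U_j$ is identified with its continuous density.
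\end{itemize}
In each setting we define the locally bounded functions
\[
u_j=U_j*\phi,\qquad \tilde u_j=U_j*\phi*\phi,\qquad u=u_1,\qquad a=(DU)*\phi=M*u_2 .
\]
The function $u$ is bounded, by the strong Markov property or by (\ref{creep}). As $\phi$ is carried by $[0,h]$, it follows from (\ref{der}) that
\begin{align}
(x-h)u(x)&\le a(x)\le xu(x),\label{i0}\\
(x-h)u_{j+1}(x)&\le(j+1)\,U_j*a(x)\le xu_{j+1}(x),\label{i1}\\
(x-2h)\tilde u_3(x)&\le3\,a*u_2(x)\le x\tilde u_3(x),\label{i2}\\
(x-2h)\tilde u_j(x)&\le j\,M*\tilde u_{j+1}(x)\le x\tilde u_j(x).\label{i3}
\end{align}
We will often use the following fact, which is proved by splitting the convolution at a large fixed point.
\begin{itemize}
\item[(E)] Let $w_1,w_2\ge0$ be locally bounded, and let $\nu$ be a locally finite measure with $\nu[x-A,x]=o(\nu*w_2(x))$ for every $A$. If $w_1\sim w_2$, then $\nu*w_1\sim\nu*w_2$. If $w_1=o(w_2)$, then $\nu*w_1=o(\nu*w_2)$.
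\end{itemize}
In the rest of this section $g$ is a profile.

\begin{lemma}\label{prof}
\begin{itemize}
\item[(a)] For each $\delta\in(0,1)$, $g(y)\asymp g(x)$ uniformly in $y\in[\delta x,x]$. Both $g$ and $1/g$ grow at most polynomially. For $x\ge1$, $xg(x)\le CG(x)$ and $G(2x)\le CG(x)$.
\item[(b)] $g_j\asymp gG^{j-1}$ on $[1,\infty)$, and $g_2$ varies consistently.
\item[(c)] For $\delta\le1/2$ and $x\ge2$, $\int_0^{\delta x}Dg(z)g_j(x-z)\,dz\le C\delta\,Dg_{j+1}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) follows by iterating the definition of consistent variation, and it implies the others. Among $j$ numbers with sum $x$, one is at least $x/j$. Hence
\[
G(x/2j)^{j-1}\inf_{[x/2,x]}g\le g_j(x)\le jG(x)^{j-1}\sup_{[x/j,x]}g,
\]
which gives the estimate in (b). Next, $g_2(x)=2\int_0^{x/2}g(x-y)g(y)dy$, apart from a negligible middle term in the lattice case. If $x$ is changed by at most $\eps x$, then $g(x-y)$ changes by a factor uniformly close to $1$, and the change of range contributes $O(\eps xg(x)^2)=O(\eps g_2(x))$. So $g_2$ varies consistently. The integral in (c) is at most $C\delta xG(x)g_j(x)$, and (b) applies.
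\end{proof}

The next lemma says that a convolution with $Dg$ depends only on large scale information.

\begin{lemma}\label{smooth}
Let $\nu$ be a measure with $\hat\nu\sim\hat g^{\,j}$, and let $w\ge0$ satisfy $w\sim Dg$. Then
\begin{equation}\label{mass}
\nu[0,x]=\int_0^xg_j(y)\,dy+o(G(x)^j),
\end{equation}
and for each $\delta\in(0,1)$
\begin{equation}\label{far}
\int_{[0,(1-\delta)x]}w(x-y)\,\nu(dy)=\int_0^{(1-\delta)x}Dg(x-y)g_j(y)\,dy+o(Dg_{j+1}(x)).
\end{equation}
In particular,
\begin{equation}\label{low}
(j+1)\,\nu*w\ge(1-o(1))Dg_{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_n\to\infty$. By Lemma~\ref{prof}(a), $\hat g(\lambda/x_n)/G(x_n)$ is bounded for each $\lambda>0$, so along a subsequence it converges for every $\lambda>0$. Consider the images of $\nu/G(x_n)^j$ and of $g_j(y)dy/G(x_n)^j$ under $y\mapsto y/x_n$. By the extended continuity theorem \cite[XIII.1]{F}, they converge vaguely on $[0,\infty)$ to the same measure. The limit has no atom in $(0,\infty)$, because $yg_j(y)\le CG(y)^j$ for $y\ge1$. This proves (\ref{mass}).

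By consistent variation and the Arzel\`a--Ascoli argument, along a further subsequence $w(x_ns)/(x_ng(x_n))$ converges uniformly on $[\delta,1]$ to a continuous function of $s$. The same limit is obtained with $Dg$ in place of $w$. Since $Dg_{j+1}\asymp xgG^j$, we get (\ref{far}). Finally, (\ref{low}) follows from (\ref{far}), (\ref{der}) and Lemma~\ref{prof}(c) on letting $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{desc}
Assume {\rm(L)} and {\rm(R)}. Then $\hat U\sim\hat g$. Moreover, let $j\ge1$ and let $w\ge0$ be locally bounded. If $w\sim g_{j+1}$, then $jM*w\sim Dg_j$. If $w=o(g_{j+1})$, then $M*w=o(Dg_j)$.
\end{lemma}

\begin{proof}
Both sides of (R) are locally bounded and have infinite integral, so their transforms are equivalent: $\psi'\hat g^{\,2}\sim-\hat g'$. That is, $(1/\hat g)'\sim\psi'$. Both $1/\hat g$ and $\psi$ vanish at $0+$, so $1/\hat g\sim\psi=1/\hat U$.

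For $j\ge2$ we have $g_{j-1}=o(Dg_j)$, so (R) and (E) give
\[
M*g_{j+1}=g_{j-1}*(M*g_2)\sim g_{j-1}*Dg=Dg_j/j .
\]
For $j=1$ the resulting relation is (R) itself. By (L), $M[x-A,x]=o(Dg(x))=o(Dg_j(x))$, and a second use of (E) completes the proof.
\end{proof}

Let $F$ be the law of $X$ at an independent exponential time of mean $1$. Then $\hat F=1/(1+\psi)$, and so $U=\sum_{n\ge1}F^{*n}$. The arithmetic nature of $X$ enters only through the following lemma.

\begin{lemma}\label{arith}
In each of the settings {\rm(I)--(III)}:
\begin{itemize}
\item[(a)] there is $A_0$ such that $u$ is bounded away from zero on compact subsets of $[A_0,\infty)$;
\item[(b)] for every $\eps>0$ there is a compactly supported probability measure $\mu$ on $[0,\infty)$ such that $u\ge(1-\eps)\,\tilde u_1*\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The support of $U$ is an additive semigroup. In (I) it contains all large integers. In (II) it meets $(x-h,x)$ for all large $x$ \cite[V.4a]{F}, and $x\mapsto U(x-h,x)$ is lower semicontinuous. In (III), $u$ is continuous and positive. This proves (a).

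For (b), take $\mu=\delta_0$ in (I) and (III). In (II), $\psi(i\xi)\ne0$ for all real $\xi\neq0$, so $F$ is not carried by any arithmetic progression. Write $F=pF_0+(1-p)F_1$, where $F_0,F_1$ are probability measures and $pF_0(dy)=e^{-y}F(dy)$. Then $F_0$ has the same support as $F$ and finite variance. Let $\varphi_n$ be the normal density with the same mean and variance as $F_0^{*n}$. Stone's local limit theorem \cite{S} states that
\[
\sup_x|F_0^{*n}*\phi(x)-\varphi_n(x)|=o(n^{-1/2}).
\]
Let $\mu_1$ be this normal law conditioned to lie within $s$ standard deviations of its mean. Taking first $s$ and then $n$ large, we find that $\mu_1$ is carried by $[0,\infty)$ and that $F_0^{*n}*\phi\ge(1-\eps/2)\,\phi*\phi*\mu_1$. For $N$ large, the binomial expansion of $F^{*N}$ and a truncation give $F^{*N}\ge(1-\eps/2)F_0^{*n}*\mu_2$, with $\mu_2$ a compactly supported probability measure. Since $U\ge U*F^{*N}$, we may take $\mu=\mu_1*\mu_2$.
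\end{proof}

\begin{lemma}\label{powers}
If $u\sim g$, then $u_j\sim g_j$ for every $j\ge1$.
\end{lemma}

\begin{proof}
We have $\hat U\sim\hat g$, and $a\sim Dg$ by (\ref{i0}). So (\ref{i1}) and (\ref{low}) give $u_{j+1}\ge(1-o(1))g_{j+1}$. For the upper bound, assume inductively that $u_j\sim g_j$. Write $U_j*a(x)=\int u_j(x-z)\,zU(dz)$ and split the integral at $z=\delta x$. The part $z\le\delta x$ is at most $C\delta xG(x)g_j(x)\le C\delta Dg_{j+1}(x)$. The other part is at most $\int_{[0,(1-\delta)x]}a(x-y)U_j(dy)$, and by (\ref{far}) this is at most $(1+o(1))Dg_{j+1}(x)/(j+1)$. Now use (\ref{i1}) and let $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Necessity}

Assume $\mathrm{SRT}(g)$, and work in setting (I) or (II). Since $U\ge F*U$, for $x>A$ we have
\[
U(x,x+3]\ge\int_{[0,A]}U(x-y,x+3-y]\,F(dy)+F(x,x+2]\,U[0,1].
\]
The left side is asymptotic to $3g(x)$, and the integral to $3g(x)F[0,A]$. As $A$ is arbitrary, $F(x,x+2]=o(g(x))$. Now consider the event that, before the exponential time, $X$ makes exactly one jump larger than $1$ and otherwise increases by at most $1$. It shows that $F(x,x+2]\ge c\,\Pi(x,x+1]$ for $x\ge1$. This proves (L).

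By Lemma~\ref{powers}, $u_2\sim g_2$. Also $M*u_2=a\sim Dg$, and $M[x-A,x]=o(Dg(x))$ by (L). Hence (E) gives $M*g_2\sim Dg$, which is (R).

\subsection{Sufficiency: the lower bound}\label{lower}

Here and in the next subsection we assume (L) and (R), and we prove that $u\sim g$ in each of the settings (I)--(III). By Lemma~\ref{desc}, we may apply Lemma~\ref{smooth} with $\nu=U_j$ or $\nu=u_j$.

\medskip
\noindent\textbf{Step 1: a self-improving inequality.} We claim that for every $A>0$ and $\eps\in(0,1)$ there is $B\ge A$ with the following property. For all $k\in[0,1]$ and all $R\ge B$,
\begin{equation}\label{boot}
u\ge kg\ \text{ on }[A,R]\quad\Longrightarrow\quad u\ge(1-\eps)\,k(2-k)\,g\ \text{ on }[B,R].
\end{equation}
The auxiliary functions introduced below depend on $A$, but not on $k$ or $R$, and they are given the value $0$ at $x=0$. Observe that an inequality valid on $[0,R]$ remains valid there after convolution with a positive measure on $[0,\infty)$.

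Suppose that the left side of (\ref{boot}) holds. Put
\[
f(x)=(x-h)^+g(x)\mathbf 1_{\{x\ge A\}},\qquad
\gamma(x)=\min\left\{g_2(x),\ \frac{2\,U*f(x)}x\right\}.
\]
Then $f\le Dg$ and $f\sim Dg$. Also $\gamma\le g_2$, and $\gamma\sim g_2$ by (\ref{low}). By (\ref{i0}) and (\ref{i1}),
\[
a\ge kf,\qquad u_2\ge k\gamma\qquad\text{on }[0,R].
\]
Therefore $(a-kf)*(u_2-k\gamma)\ge0$ on $[0,R]$, that is,
\begin{equation}\label{prod}
a*u_2\ge k\,u_2*f+k\,a*\gamma-k^2f*\gamma .
\end{equation}
The essential point is that, because $a=M*u_2$, the second term can be rearranged:
\begin{equation}\label{swap}
a*\gamma=u_2*(M*\gamma),
\end{equation}
and $M*\gamma\sim Dg$ by Lemma~\ref{desc}. So (\ref{low}), with $\nu=u_2$, applies to both $u_2*f$ and $a*\gamma$. Each of them is at least $(1-o(1))Dg_3/3$. On the other hand, $f*\gamma\le Dg*g_2=Dg_3/3$. Since $2-k\ge1$, we deduce from (\ref{prod}) and (\ref{i2}) that
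\[
\tilde u_3\ge k(2-k)\,w_3\quad\text{on }[0,R],
\]
for a function $w_3$ with $0\le w_3\le g_3$ and $w_3\sim g_3$.

For $j=2$ and then $j=1$, define $w_j(x)=\min\{g_j(x),\ jM*w_{j+1}(x)/x\}$. By Lemma~\ref{desc}, $w_j\sim g_j$, and by (\ref{i3}), $\tilde u_j\ge k(2-k)w_j$ on $[0,R]$. Finally, Lemma~\ref{arith}(b) gives
\[
u\ge(1-\eps/2)\,k(2-k)\,w_1*\mu\quad\text{on }[0,R].
\]
As $\mu$ is a probability measure with compact support, $w_1*\mu\sim g$. This proves (\ref{boot}).

\medskip
\noindent\textbf{Step 2: $\kappa:=\liminf u/g$ is positive.} Take $A=A_0$ from Lemma~\ref{arith}(a), take $\eps=1/5$, and let $B$ be given by Step 1. For $R\ge B$ put
\[
k(R)=\min\Big\{\tfrac12,\ \inf_{[A,R]}u/g\Big\}>0 .
\]
By (\ref{boot}), $u/g\ge\frac65k(R)$ on $[B,R]$. Hence $k(R)\ge\min\{k(B),\frac65k(R)\}$, which forces $k(R)\ge k(B)$. As $R$ is arbitrary, $\kappa\ge k(B)>0$.

\medskip
\noindent\textbf{Step 3: $\kappa\ge1$.} Suppose that $\kappa<1$. For $0<k<\kappa$ we have $u\ge kg$ on some half-line, so (\ref{boot}) gives $\kappa\ge k(2-k)$. Letting $k\uparrow\kappa$ we obtain $\kappa\ge\kappa(2-\kappa)>\kappa$, which is absurd. Thus
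\begin{equation}\label{liminf}
\liminf_{x\to\infty}u(x)/g(x)\ge1 .
\end{equation}

\subsection{Sufficiency: the upper bound}

Put
\[
K(x)=1+\sup_{y\le x}u(y)/g(y).
\]
This function is finite and non-decreasing. It grows at most polynomially, since $u$ is bounded.

\medskip
\noindent\textbf{Step 1: an estimate for $\tilde u_3$.} By (\ref{liminf}) and (\ref{i0}), $\min\{a,Dg\}\sim Dg$. So (\ref{i1}) and (\ref{low}) show that $\gamma:=\min\{u_2,g_2\}$ satisfies $\gamma\sim g_2$. Put $r=u_2-\gamma$. Then $0\le r\le u_2$, and by (\ref{mass})
\begin{equation}\label{rsmall}
\int_0^xr(y)\,dy=o(G(x)^2).
\end{equation}
Also $U[0,x]\sim G(x)$ by (\ref{mass}). Hence, for large $x$ and $y\in[x/2,x]$,
\begin{equation}\label{u2}
u_2(y)\le2\int_{[0,y/2]}u(y-z)\,U(dz)\le CK(x)g(x)G(x).
\end{equation}
As in (\ref{swap}), we have
\[
a*u_2(x)=\int_0^x(M*\gamma)(z)\,u_2(x-z)\,dz+\int_0^xa(z)\,r(x-z)\,dz .
\]
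Fix $\delta\in(0,1/2)$ and split both integrals at $z=\delta x$. Recall that $Dg_3\asymp xgG^2$.

By (R), $M*\gamma\le C(1+Dg)$, and so
\[
\int_0^{\delta x}\big(M*\gamma+a\big)(z)\,dz\le C\delta xG(x)
\]
for large $x$. By (\ref{u2}), the range $z<\delta x$ therefore contributes at most $C\delta K(x)Dg_3(x)$ to the two integrals together.

In the range $z\ge\delta x$, the first integral is at most $(1+o(1))Dg_3(x)/3$. This follows from (\ref{far}), because $M*\gamma\sim Dg$. In the second integral we have $a(z)\le C_\delta K(x)xg(x)$, so by (\ref{rsmall}) it is $o(K(x)Dg_3(x))$.

Since $\delta$ is arbitrary and $K\ge1$, (\ref{i2}) now yields
\[
\tilde u_3\le g_3+Kv_3\quad\text{on }[0,\infty),
\]
where $v_3\ge0$ is locally bounded and $v_3=o(g_3)$.

\medskip
\noindent\textbf{Step 2: $K$ is bounded.} As $K$ is non-decreasing, $M*(Kv)\le K\cdot(M*v)$ for any $v\ge0$. Applying (\ref{i3}) and Lemma~\ref{desc}, first with $j=2$ and then with $j=1$, we get
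\begin{equation}\label{up}
\tilde u_1\le g+Kv_1,\qquad v_1=o(g).
\end{equation}
In setting (II) one checks that $\phi(y)\le\phi*\phi(y)+\phi*\phi(y+h)$ for all real $y$. So in all three settings $u(y)\le\tilde u_1(y)+\tilde u_1(y+h)$. Together with (\ref{up}), this gives
\[
K(x)\le C+\tfrac12K(x+h),\qquad x\ge0 .
\]
By iteration, $K(x)\le2C+2^{-n}K(x+nh)$. The last term tends to $0$ as $n\to\infty$, so $K$ is bounded.

\medskip
\noindent\textbf{Step 3: conclusion.} It now follows from (\ref{up}) that $\limsup\tilde u_1/g\le1$. In (I) and (III), $\tilde u_1=u$, so $u\sim g$ by (\ref{liminf}).

In (II) the measures $U(x+dy)/g(x)$ on $\mathbb R$ are uniformly bounded on compact sets. Let $\nu$ be a vague limit point as $x\to\infty$. Since (\ref{liminf}) holds for every $h>0$, $\nu$ dominates Lebesgue measure. But $\nu*\phi*\phi\le1$ everywhere, so $\nu$ equals Lebesgue measure. This proves $\mathrm{SRT}(g)$.\qed

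\section{Proof of Theorem~\ref{explicit}}

The function $V(x)=x/m(x)$ is non-decreasing, and $V(sx)\le sV(x)$ for $s\ge1$. Condition (P) means that $M[0,x]\ge c\,m(x)$ for large $x$.

\begin{lemma}\label{fourier}
If {\rm(P)} holds, there are $\theta,\xi_0,c>0$ such that, for $0<\lambda\le\xi_0$,
\begin{align}
\psi(s\lambda)&\ge s^\theta\psi(\lambda),&&1\le s\le\xi_0/\lambda,\label{sc}\\
|\psi(\lambda+i\xi)|&\ge c\,\psi(\lambda)\max\{1,|\xi|/\lambda\}^\theta,&&|\xi|\le\xi_0.\label{mod}
\end{align}
\end{lemma}

\begin{proof}
By (P) and (\ref{eri}), there is $\xi_0$ such that $\lambda M[0,1/\lambda]\ge c\psi(\lambda)$ for $\lambda\le\xi_0$. Hence $\lambda\psi'(\lambda)\ge\theta\psi(\lambda)$ in this range, which gives (\ref{sc}). Next,
\[
\Re\psi(\lambda+i\xi)=\psi(\lambda)+\int e^{-\lambda y}(1-\cos\xi y)\,\Pi(dy),
\]
which gives (\ref{mod}) for $|\xi|\le\lambda$. Let $\lambda<\xi\le\xi_0$. We split the imaginary part at $y=1/\xi$, and use the Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$:
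\[
\Im\psi(\lambda+i\xi)\ge c\,\xi M[0,1/\xi]-\big(2\oPi(1/\xi)\,\Re\psi(\lambda+i\xi)\big)^{1/2}.
\]
Since $\oPi(1/\xi)\le C\psi(\xi)$, the ratio $q=|\psi(\lambda+i\xi)|/\psi(\xi)$ satisfies $q+C\sqrt q\ge c$. So $q$ is bounded below, and (\ref{mod}) follows from (\ref{sc}).
\end{proof}

By (\ref{sc}) and (\ref{eri}), condition (P) implies that
\begin{equation}\label{Vsc}
V(z)\le C(z/x)^\theta V(x),\qquad1\le z\le x .
\end{equation}
If also $\mathrm{SRT}(g)$ holds, then $G\asymp V$. So for some fixed $s$ and all large $x$, we have $G(x)\le G(sx)-G(x)\le Cxg(x)$. By Lemma~\ref{prof}(a), $g\asymp V/x=1/m$. This proves the last assertion of the theorem.

\subsection{Sufficiency of (P) and (J)}

Let $\mathcal C_j$ be the class of profiles $w$ such that $w(x)\asymp V(x)^j/x$ on $[1,\infty)$ and $\hat w\sim\psi^{-j}$.

\medskip
\noindent\textbf{Step 1: $\mathcal C_j$ is not empty if $(j-1)\theta>1$.} For large $x$ define the real number
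\[
w(x)=\frac{e}{2\pi x}\int_{|\xi|\le\xi_0x}e^{i\xi}\,\psi\Big(\frac{1+i\xi}x\Big)^{-j}d\xi .
\]
Let $x_n\to\infty$. Along a subsequence, the Bernstein functions $\psi(\cdot/x_n)/\psi(1/x_n)$ converge, locally uniformly in the open right half-plane, to a Bernstein function $\psi^\circ$ with $\psi^\circ(1)=1$. The limit satisfies (\ref{sc}) and (\ref{mod}) with $\xi_0=\infty$. In particular $\psi^\circ(0+)=0$ and $\psi^\circ(\infty)=\infty$. So the support of its renewal measure $U^\circ$ is a semigroup with arbitrarily small positive elements, and is therefore $[0,\infty)$.

By (\ref{mod}) and Fourier inversion, the convolution powers of $U^\circ$ of orders $j-1$ and $j$ have continuous densities $u^\circ_{j-1}$ and $u^\circ_j=U^\circ*u^\circ_{j-1}$. The first is positive somewhere in each interval $(0,\eps)$, so the second is positive on $(0,\infty)$. By (\ref{mod}) and dominated convergence,
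\[
x_n\,\psi(1/x_n)^j\,w(x_ny_n)\to u_j^\circ(y)\qquad\text{whenever }y_n\to y>0 .
\]
Since the sequence $(x_n)$ was arbitrary, $w$ varies consistently and $w(x)\asymp V(x)^j/x$ for $x\ge x_0$, say. Set $w=1$ on $[0,x_0)$. By (\ref{Vsc}), $x_n\psi(1/x_n)^jw(x_ny)\le C(1+y^{j-1})$ whenever $x_ny\ge x_0$. So dominated convergence gives
\[
\psi(1/x_n)^j\,\hat w(1/x_n)\to\int_0^\infty e^{-y}u_j^\circ(y)\,dy=1 .
\]
Thus $w$, restricted to the integers in the lattice case, belongs to $\mathcal C_j$.

\medskip
\noindent\textbf{Step 2: descent.} Let $j\ge1$ and $w\in\mathcal C_{j+1}$. Define $w^\flat(x)=jM*w(x)/x$ for large $x$, and $w^\flat(x)=1$ otherwise. We show that $w^\flat\in\mathcal C_j$.

Split $M*w(x)=\int w(z)M(x-dz)$ at $z=\delta x$, where $\delta<1/2$. For $z\le\delta x$ we have
\[
w(z)\le CV(x)^{j-1}\frac{1+z}{m(1+z)^2},\qquad M(x-dz)\le x\,\Pi(x-dz).
\]
By (J), this part is at most $\omega(\delta)V(x)^j$ for large $x$, where $\omega(\delta)\to0$ as $\delta\downarrow0$. The part $z>\delta x$ is at most $C_\delta M[0,x]V(x)^{j+1}/x\le C_\delta V(x)^j$. By (P), it is at least $cM[0,x/2]V(x)^{j+1}/x\ge cV(x)^j$. Hence $M*w\asymp V^j$.

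Now let $x\le x'\le(1+\eta)x$, with $\eta$ small compared with $\delta$. For large $x$, the ratio $w(x'-y)/w(x-y)$ is uniformly close to $1$ on $y\le(1-\delta)x$. The remaining parts of $M*w(x)$ and $M*w(x')$ are at most $\omega(\delta)V(x)^j$ and $\omega(2\delta)V(x')^j$ respectively. Hence $w^\flat$ varies consistently.

Finally, the derivative of the transform of $w^\flat$ is asymptotic to $-j\psi'\hat w$, and so to $(\psi^{-j})'$. As $\psi^{-j}\to\infty$, the transform itself is asymptotic to $\psi^{-j}$.

\medskip
\noindent\textbf{Step 3: verification of (L) and (R).} By Steps 1 and 2 there is $w\in\mathcal C_2$, and $g=w^\flat$ belongs to $\mathcal C_1$. In particular $g\asymp1/m$, so (L) follows from (J). We have $\hat g_2\sim\hat w$. Applying (\ref{mass}) to the profile $w$, and using (\ref{Vsc}), we get
\[
\int_0^x(g_2-w)(y)\,dy=o(V(x)^2)=o(xw(x)).
\]
Take the difference of this relation at $(1+\eta)x$ and at $x$, and let $\eta\downarrow0$. Since $g_2$ and $w$ vary consistently, we obtain $g_2\sim w$. By (L) and (E), $M*g_2\sim M*w\sim Dg$. So (R) holds, and Theorem~\ref{main} gives $\mathrm{SRT}(g)$.

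\subsection{Necessity of (P) and (J)}

Assume $\mathrm{SRT}(g)$ with $g\asymp1/m$. By (\ref{ric}) and (\ref{eri}), for large $x$,
\[
\frac{cx^2}{m(x)}\le\int_{[0,x]}y\,U(dy)\le M[0,x]\,U[0,x]^2\le\frac{Cx^2M[0,x]}{m(x)^2},
\]
which proves (P).

For $z\ge1$ we have $g_2(z)\asymp z/m(z)^2$ and $\int_0^zg_2\le G(z)^2\le Czg_2(z)$. Consider the measures
\[
\nu_x(dz)=\frac{g_2(z)\,M(x-dz)}{xg(x)},\qquad1\le z\le x .
\]
By Theorem~\ref{main}, (L) and (R) hold, so the total mass of $\nu_x$ tends to $1$. In view of (L), condition (J) is equivalent to
\begin{equation}\label{tight}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\nu_x[1,\delta x]=0 .
\end{equation}

Below, $\omega(\eps)$ denotes quantities which tend to $0$ with $\eps$. Fix a small $\eps>0$ and $0<\eta\le\eps^2$, and put
\[
\rho(z)=\frac1{\eta x\,g_2(z)}\int_{(z-\eta x)^+}^zg_2(y)\,dy .
\]
Averaging (R) over $[x-\eta x,x]$ shows that $\int\rho\,d\nu_x\ge1-\omega(\eps)$ for large $x$. Now $\rho(z)\le C\min\{1,z/(\eta x)\}$. Since $g_2$ varies consistently, we also have $\rho(z)\le1+\omega(\eps)$ when $z>\eta x/\eps$ and $x$ is large. Hence
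\[
1-\omega(\eps)\le C\eps+C\nu_x(\eps\eta x,\eta x/\eps]+(1+\omega(\eps))\,\nu_x(\eta x/\eps,x],
\]
and so, for large $x$,
\[
\nu_x[1,\eps\eta x]\le\omega(\eps)+C\nu_x(\eps\eta x,\eta x/\eps].
\]
Apply this with $\eta=\eps^{2i}$ for $i=1,\dots,N$. The $N$ intervals on the right are disjoint, so for each large $x$ one of them has mass at most $2/N$. Therefore
\[
\limsup_{x\to\infty}\nu_x[1,\eps^{2N+1}x]\le\omega(\eps)+C/N,
\]
which proves (\ref{tight}).\qed

\section{Proofs of the corollaries and of Proposition~\ref{prop}}

\begin{proof}[Proof of Corollary~\ref{half}]
For $x\ge s>1$,
\[
(1-s^{-1})\,x\oPi(x)\le m(x)-m(x/s)\le(1-C^{-1}s^{-\beta})\,m(x).
\]
Taking $s$ large shows that $\limsup x\oPi(x)/m(x)<1$, which is (P). For $z\le\delta x$ and large $x$, the integrand in (J) is at most $C\delta^{1-2\beta}x/m(x)^2$. Since $\Pi[x/2,x]\le4m(x)/x$, condition (J) follows, and Theorem~\ref{explicit} applies.
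\end{proof}

\begin{proof}[Proof of Corollary~\ref{zero}]
By Karamata's theorem, $G$ is slowly varying and $xg(x)=o(G(x))$. Since $G(x/j)^j\le\int_0^xg_j\le G(x)^j$, the mass of $g_j$ on $[0,x]$ is asymptotically carried by $[0,\delta x]$, for every $\delta>0$. So (\ref{der}) and Lemma~\ref{prof}(c) give
\begin{equation}\label{gj}
g_{j+1}\sim(j+1)\,gG^j .
\end{equation}
Assume (L). We must show that (R) and (\ref{Z}) are equivalent. Integrating either relation over $[s,3s]$ gives $\Pi[s,2s]\,G(s)^2\le Csg(s)$ for large $s$. Summing over dyadic $s$, we get $M[0,x]\le Cx^2g(x)/G(x)^2$.

Consequently, under either relation, the range $z=x-y>\delta x$ contributes at most $C_\delta x^2g(x)^2/G(x)=o(xg(x))$ to the left side of (R). In the same way it contributes $o(g(x))$ to the left side of (\ref{Z}). Bounded values of $z$ are negligible in both, by (L). In the remaining range $g_2(z)\sim2g(z)G(z)$ by (\ref{gj}), and $M(x-dz)$ lies between $(1-\delta)x\,\Pi(x-dz)$ and $x\,\Pi(x-dz)$. Letting $\delta\downarrow0$ proves the equivalence.
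\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Under (L) and (R) we proved in Section 3, setting (III), that $u\sim g$. Conversely, $u\sim g$ implies $\mathrm{SRT}(g)$, and hence (L) and (R). By (\ref{creep}), this is the first assertion.

By the Markov property at time $t$ and (\ref{creep}),
\[
\PP(T_x>t,\ X_{T_x}=x)=b\int_{[0,x)}u(x-y)\,\PP(X_t\in dy).
\]
Multiply by $kt^{k-1}$ and integrate over $t$. Since $\int_0^\infty t^{k-1}\PP(X_t\in dy)\,dt=(k-1)!\,U_k(dy)$, we obtain
\[
\EE\left(T_x^k;\ X_{T_x}=x\right)=k!\,b\,u_{k+1}(x).
\]
The moment estimate now follows from Lemma~\ref{powers}. If $g$ has index $-1$, then by (\ref{gj}) the conditional moments of $T_x/G(x)$ converge to $(k+1)!$. These are the moments of the law $te^{-t}dt$, which is determined by them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. S. Alexander and Q. Berger. Local limit theorems and renewal theory with no moments. \emph{Electron. J. Probab.} 21 (2016).

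\bibitem{B} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{Bl} D. Blackwell. A renewal theorem. \emph{Duke Math. J.} 15 (1948).

\bibitem{CD} F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{Chi} Z. Chi. Strong renewal theorems with infinite mean beyond local large deviations. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{D} R. A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997).

\bibitem{DR} R. A. Doney and V. Rivero. Asymptotic behaviour of first passage time distributions for subordinators. \emph{Electron. J. Probab.} 20 (2015).

\bibitem{EFP} P. Erd\H{o}s, W. Feller and H. Pollard. A property of power series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55 (1949).

\bibitem{E} K. B. Erickson. Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} 151 (1970).

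\bibitem{F} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition. Wiley, 1971.

\bibitem{GL} A. Garsia and J. Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63).

\bibitem{KT} P. Kevei and D. Terhesiu. Strong renewal theorem and local limit theorem in the absence of regular variation. \emph{J. Theoret. Probab.} 35 (2022).

\bibitem{N} S. V. Nagaev. The renewal theorem in the absence of power moments. \emph{Theory Probab. Appl.} 56 (2012).

\bibitem{S} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{U} K. Uchiyama. A renewal theorem for relatively stable variables. \emph{Bull. Lond. Math. Soc.} 52 (2020).

\bibitem{W} J. A. Williamson. Random walks and Riesz kernels. \emph{Pacific J. Math.} 25 (1968).

\end{thebibliography}

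\end{document}
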